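# Enlargement of the topological superfluid phase by axial excitations in a quasi-two-dimensional Fermi gas with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature mean-field theory of a quasi-two-dimensional Fermi gas with Rashba spin-orbit coupling and a Zeeman field, keeping every axial level and an arbitrary axial profile of the order parameter. Numerical work on an effective dressed-molecule model has indicated that axial excitations enlarge the topological superfluid phase. We prove this in three settings, for global minima of the untruncated theory and for every scattering length. At low density we determine the topological critical field exactly, and show that it lies below the single-channel value for every spin-orbit strength. At finite density we find an explicit topological region, which at weak spin-orbit coupling extends beyond the single-channel boundary. In a trap with fixed atom number and polarization, we show that the trivial core shrinks at weak spin-orbit coupling. The last result rests on a pressure inequality for the balanced gas that holds at all densities.

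## I. Introduction

Synthetic spin-orbit coupling (SOC) is now available in degenerate Fermi gases [1]. In two dimensions (2D), Rashba SOC, a Zeeman field and $s$-wave pairing together produce a topological superfluid (TSF), whose vortices bind Majorana modes [2]. Its stability is usually assessed with a single-channel 2D model [3], in which the axial confinement only fixes the low-energy scattering amplitude [4]. Near a Feshbach resonance, however, paired atoms occupy many axial levels. Kestner and Duan represented these levels by structureless dressed molecules [5]. Zhang *et al.* [6] extended that construction to Rashba SOC. They found numerically, at selected parameters, that the TSF region becomes larger than in the single-channel model.

Later numerical work treated the axial levels directly, for balanced gases without SOC [7,8]. It has also been shown in quasi-one dimension that a two-channel model matched to two-body data misses part of the many-body physics [9]. With SOC, the quasi-2D dimer is known at zero field [6,10]. The unbinding of the strictly 2D dimer by a Zeeman field was studied in Refs. [11,12], and Ref. [12] describes the triplet-dominated dimer as a precursor of the TSF. To our knowledge, the TSF boundary has not been determined with all axial levels, and its enlargement has not been proved.

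In this work, we dispense with the effective model and minimize the three-dimensional mean-field potential. As in Ref. [6], we consider zero temperature, a wide resonance and pairs with zero in-plane momentum. We obtain three results, each valid for every scattering length $a_s$.

**(A)** For every SOC strength $\lambda>0$, the dilute gas is a trivial superfluid below a field $h_c$, and a gapped TSF with Chern number $\pm1$ above it. The field $h_c$ is the unique root of Eq. (8), and is strictly smaller than its single-channel counterpart.

**(B)** At finite density, the ground state is topological throughout the explicit region (24). For weak SOC, this region includes the strip (25), where the single-channel ground state is trivial.

**(C)** Consider a trap with fixed atom number and polarization, whose Fermi energy is below both $\hbar\omega_z/\sqrt2$ and half the dimer binding energy. For sufficiently weak SOC, the trivial core is strictly smaller than in the single-channel model.

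In (B) and (C), we identify the TSF by its zero-momentum index, as Ref. [6] does. Two mechanisms underlie these results. At negative pair energy, the excited levels supply less attraction than the single-channel model assumes. They also let pairs spread over several orbitals, which lowers the Pauli pressure of the trivial core.

Section II solves the two-body threshold problem in a Zeeman field. Section III derives bounds on the untruncated thermodynamic potential, and Sec. IV uses them to establish (A)–(C). Section V summarizes the results and their limits.

## II. Two-body threshold in a Zeeman field

We set $\hbar$, the atomic mass and the axial frequency $\omega_z$ to one. We write $u=k^2$ for the squared in-plane momentum, and $\int_k=\int d^2k/(2\pi)^2=\int du/4\pi$. The single-particle Hamiltonian is

$$
\frac u2+H_z+\lambda(k_x\sigma_x+k_y\sigma_y)-h\sigma_z ,\tag{1}
$$

where $h\ge0$ and $H_z\phi_m=m\phi_m$. Its levels are $u/2+m\pm Z$, with $Z=\sqrt{h^2+\lambda^2u}$. The lowest energy $\epsilon_{\min}$ equals $-h$ for $h\ge\lambda^2$, and is attained on a ring for $h<\lambda^2$. The contact coupling is $-1/g=(\Lambda-1/a_s)/4\pi$, with an in-plane cutoff $\Lambda\to\infty$.

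The interaction acts on singlet amplitudes $\Delta(z_1)\delta(z_1-z_2)$. We expand $\Delta=\sum_\ell d_\ell\chi_\ell$ in center-of-mass oscillator modes, normalized by $\|\chi_\ell\|^2=\sqrt{2\pi}$. The matrix elements $\Delta_{mm'}=\langle\phi_m|\Delta|\phi_{m'}\rangle$ then satisfy $\Delta_{00}=d_0$. Passing to center-of-mass and relative coordinates gives

$$
\sum_{m+m'=s}|\Delta_{mm'}|^2=\sum_{\ell+2j=s}b_j|d_\ell|^2,\qquad b_j=4^{-j}\binom{2j}{j},\tag{2}
$$

because relative mode $2j$ has probability density $b_j/\sqrt{2\pi}$ at contact.

At pair energy $-x$, put $y=u+m+m'+x$. Summing over helicities gives the singlet propagator [12]

$$
r(u,y)=\frac{h^2}{Z^2y}+\frac{\lambda^2u}{2Z^2}\left(\frac1{y-2Z}+\frac1{y+2Z}\right)=\frac{y^2-4h^2}{y(y^2-4Z^2)} .\tag{3}
$$

A dimer in mode $\ell$ obeys $L(x+\ell)=0$, where $L$ is the increasing function

$$
L(x)=\lim_{\Lambda\to\infty}\Big[\sqrt{2\pi}\,(\Lambda-a_s^{-1})-\sum_{j\ge0}b_j\int_0^{\Lambda^2}r(u,u+2j+x)\,du\Big].\tag{4}
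$$

With $J(x)=\int_0^\infty[(u+1)^{-1}-r(u,u+x)]\,du$, this becomes

$$
L(x)=J(x)-\ln E_{\rm sc}+\sum_{j\ge1}b_j\,[J(x+2j)-\ln 2j].\tag{5}
$$

The constant is $E_{\rm sc}\approx(0.905/\pi)e^{\sqrt{2\pi}/a_s}$ [4], and the terms of the sum decay as $j^{-3/2}$. The single-channel model, labeled "sc," omits the sum.

For $\lambda=0$ we have $J(x)=\ln x$, and $L$ reduces to

$$
L_0(x)=\ln\frac{x}{E_*(x)},\qquad E_*(x)=E_{\rm sc}\prod_{j\ge1}\Big(1+\frac x{2j}\Big)^{-b_j}.\tag{6}
$$

Thus $E_*(x)<E_{\rm sc}$ for $x>0$. We denote the root of $L_0$ by $E_b$. It is the true binding energy without SOC.

Now let $\lambda>0$. For $h\le\lambda^2$, the integral $J$ diverges to $-\infty$ at the continuum threshold, so a dimer always exists. For $h>\lambda^2$, a dimer exists exactly when $L(2h)<0$. Partial fractions give the 2D threshold function (see also Ref. [12])

$$
J(2h)=\frac{h\ln 2h-2\lambda^2\ln[4(h-\lambda^2)]}{h-2\lambda^2}.\tag{7}
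$$

For $s\ge0$ and $v=u+s$, Eq. (3) reads

$$
r(u,v+2h)^{-1}=(v+2h)\Big[1-\frac{4\lambda^2u}{v(v+4h)}\Big].
$$

Hence $J(2h+s)$ increases strictly with $h$. Together with Eq. (7), this shows that $L(2h)$ increases from $-\infty$ to $+\infty$ on $h>\lambda^2$. The dimer therefore unbinds at the unique root $h=h_c$ of

$$
\boxed{\;J(2h)+\sum_{j\ge1}b_j\,[J(2h+2j)-\ln 2j]=\ln E_{\rm sc}\;}\tag{8}
$$

The single-channel field $h_{\rm sc}$ solves $J(2h)=\ln E_{\rm sc}$.

To compare the two fields, we show that each term of the sum is positive. By monotonicity, it suffices to take $h=\lambda^2$. In the three terms of Eq. (3), write the denominator $y$ or $y\mp2Z$ as $s+\lambda^2t$, and use $t$ as the integration variable. The cutoffs change by factors tending to one, which do not affect the logarithmic integrals. We obtain

$$
J(2h+s)-\ln s=\int_0^\infty\frac{1-w(t)}{t+s/\lambda^2}\,dt,\tag{9}
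$$

$$
w(t)=\frac{2+\sqrt t}{2(1+\sqrt t)}+\frac{\theta(t-2)}{t-1}+\theta(t-4)\,\frac{\sqrt t-2}{2(\sqrt t-1)} .
$$

The function $1-w$ is positive on $(0,2)$, negative on $(2,4)$, and zero for $t>4$. Its integral vanishes, since

$$
\int_0^4\frac{\sqrt t\,dt}{2(1+\sqrt t)}=\ln3=\int_2^4\frac{dt}{t-1}.
$$

The factor $1/(t+s/\lambda^2)$ is strictly decreasing, so Eq. (9) is positive. We conclude that $\lambda^2<h_c<h_{\rm sc}$ for all $a_s$ and all $\lambda>0$.

Equation (8) also quantifies the error of the dressed-molecule model. Expanding it for weak SOC gives

$$
2h_c=E_b+\lambda^2\,\frac{\sum_{j\ge0}b_jI_j}{\sum_{j\ge0}b_j/(E_b+2j)}+o(\lambda^2),\tag{10}
$$

$$
I_j=\int_0^\infty\frac{4u\,du}{(u+2j)(u+2j+E_b)(u+2j+2E_b)} .
$$

A model matched to the pole and residue at $h=0$, as in Ref. [6], ignores the field dependence of the terms with $j\ge1$. At this order, it replaces their denominators by $(u+2j+E_b)^3$, which is larger. It therefore underestimates $h_c$, whereas the single-channel model overestimates it. For $E_b\gg1$ the sums become integrals. The coefficient of $\lambda^2$ then tends to $16(\sqrt2-1)/3$, compared with $2$ for dressed molecules.

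## III. Thermodynamic potential with all axial modes

For an arbitrary complex, square-integrable profile $\Delta(z)$, the mean-field potential per unit area is

$$
\Omega[\Delta]=-\frac{\|\Delta\|^2}{g}-\frac12\int_k e_k .\tag{11}
$$

Here $-e_k$ is the ground-state energy of the quadratic Hamiltonian for the modes $\mathbf k$ and $-\mathbf k$. Its Bogoliubov–de Gennes matrix is

$$
\mathcal H_k=B_k-h\sigma_z+\lambda\,\mathbf k\cdot\boldsymbol\sigma\,\tau_z,\qquad 
B_k=\begin{pmatrix}A_k&\Delta\\ \Delta^*&-A_k\end{pmatrix},\tag{12}
$$

where $A_k=u/2+H_z-\mu$ and the $\tau$ matrices act in particle-hole space.

A ground state means a global minimizer of $\Omega$. The pressure is $p=-\min\Omega$, the areal density is $n=-\partial_\mu\Omega$, and the magnetization is $M=-\partial_h\Omega$. A label 0 on $\Omega_0$, $p_0$ and $e_k^0$ indicates $h=\lambda=0$. At fixed $\Delta$, the function $-\Omega$ is jointly convex in $(\mu,h,\lambda)$, because the Hamiltonian is affine in these parameters.

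We first bound the energy gained by pairing, using a constraint familiar from mathematical BCS theory [13]. Consider

$$
\sum_i\kappa_ia_i^\dagger a_i+\sum_j\tilde\kappa_j\tilde a_j^\dagger\tilde a_j+\sum_{ij}(D_{ij}a_i^\dagger\tilde a_j^\dagger+{\rm H.c.}).
$$

The generalized density matrix of its ground state is a projector. The occupations $f_i$ and pair amplitudes $\alpha_{ij}$ therefore obey $f_i(1-f_i)\ge\sum_j|\alpha_{ij}|^2$, and likewise for the second set of modes. In particular, $|\alpha_{ij}|\le1/2$. Relative to the ground state at $D=0$, mode $i$ costs at least $|\kappa_i|f_i(1-f_i)$. The energy gain $G$ thus satisfies

$$
\begin{aligned}
G&\le\sum_{ij}\Big[2|D_{ij}\alpha_{ij}|-(|\kappa_i|+|\tilde\kappa_j|)|\alpha_{ij}|^2\Big]\\
&\le\sum_{ij}\min\Big\{\frac{|D_{ij}|^2}{|\kappa_i|+|\tilde\kappa_j|},\,|D_{ij}|\Big\}.
\end{aligned}\tag{13}
$$

If $\kappa_0=\tilde\kappa_0=\xi\ge0$, the $(0,0)$ term can be improved to $\sqrt{\xi^2+|D_{00}|^2}-\xi$. To see this, write $|\alpha_{00}|^2=f(1-f)$ with $f\le1/2$. Both occupations are at least $f$, so we discarded a cost of at least $2\xi f^2$. Restoring it gives $2|D_{00}|\sqrt{f(1-f)}-2\xi f$, whose maximum is the stated value.

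For $\mu<\epsilon_{\min}$, Eqs. (2)–(4) and (13) yield

$$
\Omega[\Delta]\ge\frac1{4\pi}\sum_\ell L(\ell-2\mu)\,|d_\ell|^2 .\tag{14}
$$

The right side is also the exact second-order term of $\Omega$.

The same estimate shows that minimizers exist at every $\mu$. Raise all levels below a large energy $W$ to $W$, which changes $\Omega$ by at most a constant independent of $\Delta$. Then apply Eq. (13) with denominators $\max(\kappa_i+\tilde\kappa_j,2W)$. The resulting quadratic form is diagonal in $\ell$. Its coefficients increase to infinity with $\ell$, and the lowest grows as $\sqrt W$. Thus $\Omega$ is a positive form with compact sublevel sets, minus a constant, plus the integral of a nonnegative continuous function of $\Delta$. Fatou's lemma gives a minimizer, and $p$ is locally bounded.

Next we define the topological index. The spectrum of $B_k$ consists of pairs $\pm s_i(k)$. Let $\nu$ be the number of $s_i(0)$ below $h$. A gapped state has Chern number congruent to $\nu$ modulo 2 [14], and we call states with $\nu=1$ topological. With one axial level, this is the criterion $h>\sqrt{\mu^2+|\Delta|^2}$ of Refs. [2,6].

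For $\mu\le0$, the number of $s_i(k)$ below any $t>0$ equals the number of negative eigenvalues of the Schur complement $A_k-t+\Delta(A_k+t)^{-1}\Delta^*$. Its last term is nonnegative, so

$$
s_i(k)\ge u/2+|\mu|+i-1,\qquad i=1,2,\dots\tag{15}
$$

In particular, $\nu\le1$ when $\mu\le0$ and $h+\mu\le1$. For $\lambda>0$, a ground state with $\nu=1$ has $\Delta\ne0$. Otherwise it would have a Fermi circle with a nonzero intraband pairing matrix element, and the Cooper logarithm would make it unstable to a small $d_0$.

For nonnegative profiles, the gap at $k\neq0$ is automatic when $\lambda,h>0$ and $\mu\le0$. This follows from a chiral reduction like that of Ref. [15]. With $T=A_k+i\Delta$, a zero mode would give

$$
(T+\lambda k)v_1=hv_2,\qquad (T^\dagger-\lambda k)v_2=hv_1 .
$$

Then $h^2\|v_1\|^2=\langle(T-\lambda k)v_1,(T+\lambda k)v_1\rangle$. The imaginary part forces $\Delta v_1=0$, and similarly $\Delta v_2=0$. The equations now make $v_1$ a Hermite function, which is impossible if $\Delta\not\equiv0$. All our arguments remain valid if the minimization is restricted to nonnegative profiles, or to the Gaussian $\ell=0$ profile of Refs. [6,7].

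We now bound the energy that a *trivial* profile can gain from the spin-dependent terms. Suppose $\nu=0$ and $\mu<-\lambda^2$, and put $\bar h=\max(h,|\mu|)$. Then $B_{k=0}^2\ge\bar h^2$, and

$$
B_k^2=B_{k=0}^2+u(H_z+|\mu|)+\frac{u^2}4\ \ge\ \eta^2\equiv\bar h^2+u|\mu|+\frac{u^2}4 .\tag{16}
$$

It follows that $\eta\le\bar h+u/2$ and $\eta^2-Z^2\ge u(|\mu|-\lambda^2+u/4)$.

Take $\mathbf k$ along $x$, and let $P_\pm$ project on the positive and negative spectrum of $B_k$. Define $C_\pm=P_\pm\tau_zP_\pm$ and $S=P_+\tau_zP_-$. In terms of the quasiparticles of $B_k$, the Hamiltonian has one-body parts $|B_k|\mp h\sigma_z\pm\lambda k\sigma_xC_\pm$ and pairing matrix $\lambda k\sigma_xS$. Its constant term is $-e_k^0$, because the spin-dependent terms average to zero in the quasiparticle vacuum.

Replacing $|B_k|$ by $\eta$ can only lower the energy. After this replacement we diagonalize $C_\pm$, whose eigenvalues lie in $[-1,1]$. The levels become $\eta\pm Z_i$ with $Z_i\le Z<\eta$. For an orbital pair $(i,j)$, the squared spin matrix elements of $\sigma_x$ form a doubly stochastic $2\times2$ matrix. The spin sum in Eq. (13) is therefore a weighted average of the two numbers $4\eta/[4\eta^2-(Z_i\pm Z_j)^2]$. Both are at most $\eta/(\eta^2-Z^2)$, so

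$$
e_k-e_k^0\le\frac{\lambda^2u\,\eta}{\eta^2-Z^2}\,{\rm Tr}\,SS^\dagger\le\zeta\,{\rm Tr}\,SS^\dagger,\qquad
\zeta\equiv\lambda^2\max\Big\{2,\frac{\bar h}{|\mu|-\lambda^2}\Big\}.
$$

Moreover,

$$
{\rm Tr}\,SS^\dagger={\rm Tr}(P_+-C_+^2)\le2\,{\rm Tr}(P_+-C_+)=\partial_\mu e_k^0 .
$$

Convexity in $\mu$ now gives $e_k\le e_k^0(\mu+\zeta)$, or

$$
\Omega[\Delta;\mu,h,\lambda]\ge\Omega_0[\Delta;\mu+\zeta]\ge-p_0(\mu+\zeta)\qquad(\nu=0).\tag{17}
$$

A trivial state thus gains no more than it would from a shift of the chemical potential by $\zeta=O(\lambda^2)$.

It remains to control the balanced pressure $p_0$. For $x=-2\mu>0$, the improved form of Eq. (13) gives

$$
\Omega_0\ge\frac{|d_0|^2}{4\pi}\ln\frac{\Lambda^2}{E_*(x)}-\int_k\Big(\sqrt{\xi^2+|d_0|^2}-\xi\Big)+\sum_{\ell\ge1}\frac{L_0(x+\ell)}{4\pi}|d_\ell|^2,
$$

with $\xi=(u+x)/2$. The first two terms are the 2D BCS potential with binding energy $E_*(x)$. Its minimum is $-[E_*(x)-x]_+^2/8\pi$ [16], where $[t]_+=\max(t,0)$. Hence

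$$
p_0(-x/2)\le\frac{[E_*(x)-x]_+^2}{8\pi}\qquad\text{if }L_0(x+1)\ge0 .\tag{18}
$$

A second bound holds at every $\mu$. Consider a ground state with $n>0$, so that $\Delta\neq0$ by the Cooper instability. Stationarity under $\Delta\to t\Delta$ at $t=1$ eliminates $g$:

$$
p_0=\frac12\int_k\Big(e_k^0-\frac12\,\partial_te_k^0\Big).\tag{19}
$$

For each of the two spin pairings at given $\mathbf k$, the ground state can be taken in the Bloch–Messiah form [17]

$$
\prod_i\big(\sqrt{1-f_i}+\sqrt{f_i}\,a_i^\dagger\tilde a_i^\dagger\big)|0\rangle .
$$

Its energy is $\sum_i[2\xi_if_i-2\Delta_i\sqrt{f_i(1-f_i)}]$, where $\xi_i$ and $\Delta_i$ are diagonal matrix elements in the canonical orbitals. This energy is minimal in each $f_i$ separately. With $E_i=\sqrt{\xi_i^2+\Delta_i^2}$, we thus have $f_i=(1-\xi_i/E_i)/2$ and $e_k^0=2\sum_i(E_i-\xi_i)$. The Hellmann–Feynman theorem gives $\partial_te_k^0=2\sum_i\Delta_i^2/E_i$ and $\partial_\mu e_k^0=4\sum_if_i$. Therefore

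$$
e_k^0-\tfrac12\partial_te_k^0=2\sum_i(E_i-\xi_i)f_i\le2\sum_i(E_i-\xi_i)\sum_jf_j=\tfrac14\,e_k^0\,\partial_\mu e_k^0 .
$$

Equality would require a single occupied pair of orbitals. Such a state is an eigenstate only if $\Delta$ has no matrix elements between the remaining orbitals, so $\Delta$ would have rank at most two. A nonzero multiplication operator has infinite rank. The inequality is therefore strict.

Since $e_k^0$ depends on $\mu$ and $u$ only through $\mu-u/2$, the momentum integrals are boundary terms. They give $n=e_{k=0}^0/4\pi$ and $p_0<(e_{k=0}^0)^2/32\pi$. The same majorant, whose integral is continuous in $t$, justifies differentiating under the integral in Eq. (19). We arrive at

$$
\boxed{\;p_0<\frac{\pi n^2}{2}\;}\tag{20}
$$

for every $a_s$ and every $n>0$. The single-channel model gives equality.

Define $q(\mu)=\sqrt{2\pi p_0(\mu)}$. By Eq. (14), $q>0$ exactly when $\mu>-E_b/2$. In that range, $q'=\pi n/q>1$ almost everywhere, so

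$$
q(\mu_2)-q(\mu_1)>\mu_2-\mu_1\qquad(\mu_2>\mu_1\ge-E_b/2).\tag{21}
$$

In particular, $\mu+E_b/2<\pi n$. This proves the suppression of the chemical potential seen numerically in Refs. [7,8].

## IV. Many-body phase structure

We begin with the dilute gas at any $\lambda>0$. If $h<h_c$, the function $L$ has a root $x_b>-2\epsilon_{\min}$. By Eq. (14), the ground state is the vacuum for $\mu<-x_b/2$. For $-x_b/2<\mu<\epsilon_{\min}$, a small $d_0$ lowers $\Omega$, so the ground state is paired and has positive density. All single-particle levels lie above $\mu$ in this range. Thus $\mathcal H_k$ stays gapped as $\Delta$ is scaled to zero, and the Chern number vanishes.

If $h>h_c$, Eq. (14) shows that the vacuum persists up to $\mu=-h$. Set $\mu=-h+\delta$ with $\delta>0$ small. Below, $c$ and $C$ denote positive constants independent of $\delta$ and $\Delta$. The lowest band $\varepsilon=u/2-Z+h$ obeys

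$$
(1-\lambda^2/h)\,u/2\le\varepsilon\le u/2 .
$$

The disc $\varepsilon<2\delta$ therefore has area $O(\delta)$ and radius $O(\sqrt\delta)$.

Outside this disc, we use the first alternative in Eq. (13). A denominator equal to $Y$ at $\delta=0$ is now $Y-2\delta\ge Y/2$, so its inverse changes by at most $\min(1/Y,4\delta/Y^2)$. By dominated convergence, this region and the term $-\|\Delta\|^2/g$ give a quadratic form whose $\ell=0$ coefficient tends to $L(2h)/4\pi>0$. The coefficients with $\ell>0$ are larger.

Inside the disc, we use the second alternative for pairing within the lowest band. The matrix element has modulus $|d_0|\lambda k/Z\le C\sqrt\delta\,|d_0|$. All other denominators exceed $c(1+m+m')$, and Eq. (2) gives

$$
\sum_{mm'}\frac{|\Delta_{mm'}|^2}{1+m+m'}\le C\|\Delta\|^2 .
$$

These other terms contribute only $O(\delta)\|\Delta\|^2$ after integration. For small $\delta$ and every profile, we obtain

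$$
\Omega[\Delta]-\Omega[0]\ge c\|\Delta\|^2-C\delta^{3/2}|d_0| .\tag{22}
$$

A minimizer therefore obeys $\|\Delta\|^2\le C\delta^{3/2}|d_0|$. Since $|d_0|\le\|\Delta\|$, it also obeys $\|\Delta\|\le C\delta^{3/2}$. The Cooper instability gives $\Delta\ne0$, and hence $d_0\ne0$.

This state is gapped. Outside the disc, all single-particle levels lie above $\mu$, which excludes zero modes. Inside it, we eliminate every mode except the lowest band at zero energy. The eliminated levels exceed $c(1+m)$, so the sum above makes the Neumann series converge. The result is

$$
\begin{pmatrix}\varepsilon-\delta&-d_0\lambda(k_x-ik_y)/Z\\-d_0^*\lambda(k_x+ik_y)/Z&\delta-\varepsilon\end{pmatrix}+O(\|\Delta\|^2).\tag{23}
$$

At each momentum, either $|\varepsilon-\delta|\ge\delta/2$ or $u\ge\delta$. The displayed matrix thus has a gap of at least $c\sqrt\delta\,|d_0|$, while the error is at most $C\delta^{3/2}|d_0|$. The gap stays open as all other pairing matrix elements are scaled to zero. What remains is a chiral $p$-wave superfluid with one Fermi circle, whose Chern number is $\pm1$ [18].

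The density is nondecreasing in $\mu$, so these cases cover all sufficiently dilute ground states with $h\ne h_c$. The same proof applies to the single-channel model, with $h_{\rm sc}$ in place of $h_c$. This establishes **(A)**. Throughout $h_c<h<h_{\rm sc}$, the dilute gas is a TSF although the single-channel model predicts a trivial state. The same is true of the outer layer of a trapped cloud.

This window can be wide. As $\lambda\to0$ it is $E_b/2<h<E_{\rm sc}/2$, which at resonance is $0.122<h<0.144$, using the binding energy in Ref. [4]. On the BEC side, its lower end grows as $1/(2a_s^2)$ and its upper end grows exponentially in $1/a_s$.

Next we turn to finite density. Suppose that

$$
\boxed{\;\begin{gathered}\mu<-\lambda^2,\qquad x\equiv-2(\mu+\zeta)>0,\qquad 0<h+\mu\le1,\\ \sqrt2\,(h+\mu)>E_*(x)-x .\end{gathered}\;}\tag{24}
$$

These conditions imply $E_*(x)<x+\sqrt2$. We use $2j+x+1\le(2j+1)(x+1)$ and $\sum_{j\ge1}b_j/(2j+1)=\pi/2-1$ to find

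$$
\begin{aligned}
L_0(x+1)&=\ln\frac{x+1}{E_*(x)}+\sum_{j\ge1}b_j\ln\Big(1+\frac1{2j+x}\Big)\\
&\ge\frac{-(\sqrt2-1)+(\pi/2-1)}{x+1}>0 .
\end{aligned}
$$

Equation (18) therefore applies. By Eqs. (17) and (24), every profile with $\nu=0$ has $\Omega>-(h+\mu)^2/4\pi$. But $Z\ge h$ implies $\Omega[0]\le-(h+\mu)^2/4\pi$. No trivial profile can be a minimizer, and Eq. (15) then gives $\nu=1$. Every ground state in the region (24) is topological.

For comparison, take the single-channel model at $\lambda=0$, with $\mu<0<h+\mu$. It has a first-order transition at $\sqrt2(h+\mu)=E_{\rm sc}+2\mu$, from the balanced superfluid to the fully polarized gas [19]. On the superfluid side, the unique minimum has $\sqrt{\mu^2+|\Delta|^2}=E_{\rm sc}+\mu>h$. By continuity, it remains trivial at small $\lambda$.

As $\lambda\to0$, condition (24) takes the same form with $E_{\rm sc}$ replaced by $E_*(2|\mu|)<E_{\rm sc}$. Fix any compact subset of $\{\mu<0,\ 0<h+\mu\le1\}$. For sufficiently weak SOC, every single-channel TSF point in it remains topological in the full theory. In addition, each of its points in the strip

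$$
[E_*(2|\mu|)+2\mu]_+<\sqrt2\,(h+\mu)<E_{\rm sc}+2\mu\tag{25}
$$

becomes topological at weak SOC. This establishes **(B)**.

Finally, we consider a radial trap $\omega^2r^2/2$ in the local density approximation. We fix the atom number $N$ and the polarization $0<P<1$, and assume

$$
E_F\equiv\omega\sqrt N<\min(E_b/2,\,1/\sqrt2).
$$

For the value $E_F=0.1$ used in Ref. [6], this holds at resonance and on the whole BEC side.

Let $\mu_c$ be the central chemical potential. Let $R$ be the radius of the largest central disc with $n>0$ and $\nu=0$, and put $\mu_R=\mu_c-\omega^2R^2/2$. Integrating $n=\partial_\mu p$ gives

$$
2\pi p(\mu_c)=E_F^2,\qquad 2\pi p(\mu_R)=E_F^2\,N_{\rm out}/N,\tag{26}
$$

where $N_{\rm out}$ counts the atoms outside the core. In the single-channel model at $\lambda\to0$, the core is balanced with $q'=1$, and the shell is fully polarized [19]. Thus $N_{\rm out}=NP$ and $R_{\rm sc}^2=2E_F(1-\sqrt P)/\omega^2$.

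In the full theory we make no assumption about the shell, and we may take $R>0$. The spin-independent trial state gives $p\ge p_0$, so Eqs. (21) and (26) imply $\mu_c\le E_F-E_b/2<0$. The normal trial state gives $h+\mu_c\le\sqrt2E_F<1$. Hence $\nu\le1$ and $\zeta=O(\lambda^2)$ uniformly in the cloud. In the core, Eq. (17) and $p>0$ require $\mu>-E_b/2-\zeta$. Both $\mu$ in the core and $h$ therefore stay bounded as $\lambda\to0$.

We now show that the core magnetization vanishes in this limit. Fix a core point and its minimizer $\Delta$, and set $F(h',\lambda')=-\Omega[\Delta;\mu,h',\lambda']$. This convex function is nonnegative at $(h,\lambda)$, and is bounded above by the locally bounded pressure. It is therefore Lipschitz near that point, with a constant uniform over the core and in $\lambda$.

At $\lambda'=0$ the field only shifts the quasiparticle levels. Equations (15) and (16) then give, for small $t>0$,

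$$
F(h+t,0)-F(h,0)=\int_k[h+t-s_1(k)]_+\le Ct^2 .
$$

By convexity,

$$
0\le M\le\frac{F(h+t,\lambda)-F(h,\lambda)}{t}\le C\Big(t+\frac\lambda t\Big).
$$

Choosing $t=\sqrt\lambda$ yields $M=O(\sqrt\lambda)$.

Since $M\le n$ everywhere, it follows that $N_{\rm out}/N\ge P-o(1)$. The core thus ends inside the cloud, where topological states begin. Equations (17) and (26) give

$$
q(\mu_c)\le E_F,\qquad q(\mu_R+\zeta)\ge E_F\sqrt P-o(1).
$$

Take any limit point of $(\mu_c,\mu_R)$ as $\lambda\to0$. Either the two values coincide, or Eq. (21) applies. In both cases $\mu_c-\mu_R<E_F(1-\sqrt P)$. By compactness,

$$
\boxed{\;\limsup_{\lambda\to0}R^2<\frac{2E_F}{\omega^2}\,(1-\sqrt P)=R_{\rm sc}^2\;}\tag{27}
$$

which establishes **(C)**. The inward shift of the phase boundary reported in Ref. [6] therefore survives, at weak SOC, when the dressed-molecule approximation is removed.

## V. Summary

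We have analyzed the mean-field ground state of a quasi-2D Rashba Fermi gas without truncating the axial spectrum or prescribing the axial pair profile. The topological transition of the dilute gas occurs exactly at the root of Eq. (8). This field is below the single-channel value for all scattering lengths and SOC strengths, and above the dressed-molecule value at weak SOC. Equation (24) gives an explicit topological region at finite density and finite SOC. The pressure inequality (20) leads to a smaller trivial core at fixed atom number and polarization.

The results have three limits. They hold within mean-field theory with zero in-plane pair momentum, so they do not address fluctuations or finite-momentum pairing. The comparisons in (B) and (C) require $\mu<0$ and sufficiently weak SOC, and we have not estimated how weak. For unrestricted complex profiles, (B) and (C) establish the topological index, while the bulk gap is proved only for nonnegative profiles and in the dilute regime (A).

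## References

[1] P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, *ibid.* **109**, 095302 (2012); L. Huang *et al.*, Nat. Phys. **12**, 540 (2016).

[2] M. Sato, Y. Takahashi, S. Fujimoto, Phys. Rev. Lett. **103**, 020401 (2009); J. D. Sau, R. M. Lutchyn, S. Tewari, S. Das Sarma, *ibid.* **104**, 040502 (2010).

[3] J. Zhou, W. Zhang, W. Yi, Phys. Rev. A **84**, 063603 (2011).

[4] D. S. Petrov, G. V. Shlyapnikov, Phys. Rev. A **64**, 012706 (2001); I. Bloch, J. Dalibard, W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008). Reference [6] uses the earlier estimate 0.915 for the constant in $E_{\rm sc}$, which only widens the differences found here.

[5] J. P. Kestner, L.-M. Duan, Phys. Rev. A **74**, 053606 (2006); **76**, 063610 (2007); see also W. Zhang, G.-D. Lin, L.-M. Duan, *ibid.* **77**, 063613 (2008).

[6] R. Zhang, F. Wu, J.-R. Tang, G.-C. Guo, W. Yi, W. Zhang, arXiv:1209.5935.

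[7] A. M. Fischer, M. M. Parish, Phys. Rev. A **88**, 023612 (2013).

[8] H. Hu, B. C. Mulkerin, U. Toniolo, L. He, X.-J. Liu, Phys. Rev. Lett. **122**, 070401 (2019).

[9] E. Gradova, F. Chevy, arXiv:2608.02007.

[10] P. Zhang, L. Zhang, W. Zhang, arXiv:1203.0623.

[11] S. Takei, C.-H. Lin, B. M. Anderson, V. Galitski, arXiv:1111.2340.

[12] U. Ebling, U. Zülicke, J. Brand, arXiv:2112.09336.

[13] C. Hainzl, E. Hamza, R. Seiringer, J. P. Solovej, Commun. Math. Phys. **281**, 349 (2008); R. L. Frank, M. Lemm, B. Simon, arXiv:1608.01088.

[14] P. Ghosh, J. D. Sau, S. Tewari, S. Das Sarma, Phys. Rev. B **82**, 184525 (2010).

[15] S. Tewari, J. D. Sau, Phys. Rev. Lett. **109**, 150408 (2012).

[16] M. Randeria, J.-M. Duan, L.-Y. Shieh, Phys. Rev. B **41**, 327 (1990).

[17] C. Bloch, A. Messiah, Nucl. Phys. **39**, 95 (1962).

[18] N. Read, D. Green, Phys. Rev. B **61**, 10267 (2000).

[19] L. He, P. Zhuang, Phys. Rev. A **78**, 033613 (2008).
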